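# Random Reshuffling Is Optimal for Smooth Convex Finite Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance-reduced methods attain their optimal rates by sampling components with replacement. Under random reshuffling, where every pass visits each component once, the known guarantees are polynomially worse. We close this gap. With O(d) memory, reshuffling achieves gradient complexity O((n+√(nκ)) log(1/ε)) for strongly convex problems and O(n log log n+√(nLR²/ε)) for convex problems. For ε ≤ LR²/n we show that the second bound, including the n log log n term, is optimal among all randomized algorithms. We also obtain a linear speedup for mini-batches of size up to √n, and show that span methods cannot attain the strongly convex rate if the data are shuffled only once. The algorithms build on the double acceleration of Murata and Suzuki.

## 1. Problem and results

We minimize
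$$P=F+\psi,\qquad F=\frac1n\sum_{i=1}^n f_i,\qquad n\ge4 .$$
Each $f_i:\mathbb R^d\to\mathbb R$ is convex and $L$-smooth. The function $\psi$ is proper, closed and convex, and its proximal map is available. Let $x_*$ be a minimizer and $\Delta(x)=P(x)-P(x_*)$. The starting point $x^\circ\in\operatorname{dom}\psi$ satisfies $\|x^\circ-x_*\|\le R$. If $P$ is $\mu$-strongly convex, we write $\kappa=L/\mu$.

Under **random reshuffling (RR)**, each pass presents the components in a fresh, uniformly random order. A component can be queried only while it is being presented.

### Previous results

With replacement, the best bounds are $O((n+\sqrt{n\kappa})\log\frac1\varepsilon)$ in the ill-conditioned strongly convex case [1, 2] and $O(n\log\log n+\sqrt{nLR^2/\varepsilon})$ in the convex case [3, 4]. Woodworth and Srebro [5] essentially match the first. Their convex lower bound is $\Omega(n+\sqrt{nLR^2/\varepsilon})$.

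The known linear rates under RR are much slower. The table omits the factor $\log\frac1\varepsilon$.

| Method | Gradient evaluations |
|---|---|
| RR-SAGA, AVRG [6] | $n\kappa^2$ |
| RR-SVRG [7] | $n\kappa^{3/2}$; under extra conditions $n\kappa$ or $\sqrt n\,\kappa^{3/2}$ |
| Prox-DFinito [8], shuffled SVRG and SARAH [9, 10] | $n\kappa$ |
| Full-gradient accelerated descent [11] | $n\sqrt\kappa$ |
| **This paper** | $n+\sqrt{n\kappa}$ |

The gap to with-replacement rates is noted explicitly in [10]. Shamir [12] matched the SVRG rate for least squares when $n$ exceeds $\kappa$, up to logarithms. He remarked that his argument for general losses needs $\kappa\lesssim\sqrt n$. Recent work [13, 14] analyzes plain reshuffled SGD with steps of order $1/L$. Those bounds are unaccelerated and contain the gradient variance at the optimum.

### New results

To my knowledge, the following four results are new.

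**Theorem 1 (optimal rates under RR).** There is an RR method with $O(d)$ memory and at most $2n$ gradient evaluations per pass whose output after $1+2\lceil\log_2\log_2n\rceil+2K$ passes satisfies
$$\mathbb E\Delta\le\frac{320\,LR^2}{n(K+4)^2}.$$
If $P$ is $\mu$-strongly convex, a restarted version achieves $\mathbb E\Delta\le\varepsilon\Delta(x^\circ)$ in $O((1+\sqrt{\kappa/n})\log\frac1\varepsilon)$ passes.

**Theorem 2 (matching lower bound).** There are constants $c,n_0>0$ with the following property. Let $n\ge n_0$ and $\varepsilon\le LR^2/n$. Consider any randomized algorithm that adaptively queries $(f_i(x),\nabla f_i(x))$ at arbitrary pairs $(i,x)$, at most
$$c\big(n\log\log n+\sqrt{nLR^2/\varepsilon}\big)$$
times. In sufficiently high dimension, there is an instance with $\psi=0$ on which its output has $\mathbb E\Delta>\varepsilon$.

In this range the minimax complexity is therefore $\Theta(n\log\log n+\sqrt{nLR^2/\varepsilon})$, both under RR and with unrestricted access.

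For the next result, cut each pass into consecutive batches of size $b\le n/2$; the last batch may be shorter. One *round* evaluates the gradients of one batch at one common point.

**Theorem 3 (mini-batches).** There is such an RR method, with $O(nd)$ memory, that achieves $\mathbb E\Delta\le\varepsilon$ in an expected number of passes
$$O\Big(\log n+\frac{\sqrt n+b}{n}\sqrt{LR^2/\varepsilon}\Big).$$
In the strongly convex case it achieves $\mathbb E\Delta\le\varepsilon\Delta(x^\circ)$ in $O\big(\log n+(1+\frac{\sqrt n+b}{n}\sqrt\kappa)\log\frac1\varepsilon\big)$ expected passes.

Take $b=\lfloor\sqrt n\rfloor$ and $\varepsilon\le LR^2/(n\log^2n)$. The method then uses the optimal number of gradients and only $O(\sqrt{LR^2/\varepsilon})$ rounds, the iteration count of full-gradient accelerated descent.

Finally, a *span method* starts at $0$ and forms new points by linear combinations of earlier points and gradients, and by proximal maps of $\psi$. The method of Theorem 1 is of this type, and its analysis holds verbatim in $\ell^2$.

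**Theorem 4 (one shuffle is not enough).** Let $\varepsilon\le e^{-3}$ and $k=\min\{\lfloor n/2\rfloor,\lfloor\frac13\ln\frac1\varepsilon\rfloor\}$. For all $L,\mu>0$ there is a $\mu$-strongly convex instance on $\ell^2$ with the following property. Any span method that reuses one uniformly random permutation for $K$ passes and achieves $\mathbb E\Delta\le\varepsilon\Delta(0)$ has
$$4K+2\ge\sqrt{\frac{k\kappa}{8n}}\,\ln\frac1\varepsilon .$$

### Approach

Murata and Suzuki [2] treat a whole variance-reduced epoch as one step of an outer accelerated method. They add a second momentum inside the epoch to exploit mini-batches. Their analysis assumes independent sampling. However, their outer loop needs only two inequalities about the whole epoch: a comparison with the snapshot and a comparison with the optimum.

For Theorem 1 we show that both inequalities survive reshuffling, although individual steps are biased. The argument uses stability of the inner iteration, which can fail under momentum [15]. For Theorem 3 we therefore use a different argument, which measures progress only on the components that have not yet been visited.

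## 2. Preliminaries

Write $D_f(u,v)=f(u)-f(v)-\langle\nabla f(v),u-v\rangle$ and
$$H(u,v)=\frac1{Ln}\sum_i\|\nabla f_i(u)-\nabla f_i(v)\|^2 .$$
We use the following standard facts. If $f$ is convex and $L$-smooth, then $I-\eta\nabla f$ is nonexpansive for $0\le\eta\le2/L$, and
$$\|\nabla f(u)-\nabla f(v)\|^2\le2L\,D_f(u,v).\tag{1}$$
Consequently, for $g\in\partial P(p)$,
$$P(u)\ge P(p)+\langle g,u-p\rangle+\tfrac12H(u,p).\tag{2}$$
In particular, $H(u,x_*)\le2\Delta(u)$. The proximal gradient step $x^+=\operatorname{prox}_{\psi/L}(x-\nabla F(x)/L)$ costs one pass and satisfies
$$P(x^+)\le P(u)+\tfrac L2\big(\|x-u\|^2-\|x^+-u\|^2\big).\tag{3}$$

## 3. Proof of Theorem 1

### 3.1 One reshuffled epoch

An epoch takes a snapshot $w$ and a starting point $x_0=y$. One pass computes $\nabla F(w)$. A second pass, with permutation $\pi$, runs the proximal SVRG update [16]
$$x_t=\operatorname{prox}_{\eta\psi}\Big(x_{t-1}-\eta\big[\nabla f_{\pi_t}(x_{t-1})-\nabla f_{\pi_t}(w)+\nabla F(w)\big]\Big),\qquad t=1,\dots,n.$$
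Let $\bar x=\frac1n\sum_{t=1}^nx_t$.

**Lemma 1.** If $\eta\le1/(40L)$, then for every fixed $u\in\operatorname{dom}\psi$,
$$\mathbb EP(\bar x)-P(u)\le\frac{\|y-u\|^2-\mathbb E\|x_n-u\|^2}{2\eta n}+10\eta L\,H(u,w).$$

The swap coupling in the proof comes from [17, 18], and estimate (4) is a proximal version of a bound of Liu [13]. We apply it to components centered at $w$, so that the final error vanishes at $u=w$.

*Proof.* Put $\varphi_i=D_{f_i}(\cdot,w)$, $\varphi=\frac1n\sum_i\varphi_i$ and $r=\psi+F(w)+\langle\nabla F(w),\cdot-w\rangle$. Then $P=\varphi+r$, and step $t$ applies the nonexpansive map $\operatorname{prox}_{\eta r}\circ(I-\eta\nabla\varphi_{\pi_t})$. Let
$$v_t=\mathbb E\|\nabla\varphi_{\pi_t}(x_{t-1})\|^2,\qquad V=\sum_tv_t .$$

*Bias.* For $s<t$, let $x^{s,t}$ be iterate number $t-1$ when entries $s$ and $t$ of $\pi$ are exchanged. Up to that time the two runs use the same maps except at step $s$. Also, $\pi_s$ and $\pi_t$ have the same law given $\pi_1,\dots,\pi_{s-1}$. Hence
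$$\mathbb E\|x^{s,t}-x_{t-1}\|^2\le\eta^2\,\mathbb E\|\nabla\varphi_{\pi_s}(x_{s-1})-\nabla\varphi_{\pi_t}(x_{s-1})\|^2\le4\eta^2v_s .$$
The pair $(\pi_s,x_{t-1})$ has the law of $(\pi_t,x^{s,t})$ if $s<t$, and the law of $(\pi_t,x_{t-1})$ if $s\ge t$. So for any functions $\ell_i$,
$$\mathbb E\frac1n\sum_i\ell_i(x_{t-1})=\mathbb E\ell_{\pi_t}(x_{t-1})+\frac1n\sum_{s<t}\mathbb E\big[\ell_{\pi_t}(x^{s,t})-\ell_{\pi_t}(x_{t-1})\big].$$

First take $\ell_i=\varphi_i$. Smoothness and Young's inequality give
$$\varphi_i(x')-\varphi_i(x)\le\eta\|\nabla\varphi_i(x)\|^2+\big(\tfrac1{4\eta}+\tfrac L2\big)\|x'-x\|^2 .$$
Each bracket therefore has expectation at most $\eta v_t+\eta(1+2\eta L)v_s$, and
$$\sum_t\mathbb E[\varphi(x_{t-1})-\varphi_{\pi_t}(x_{t-1})]\le\eta(1+2\eta L)V.\tag{4}$$
Next take $\ell_i=\|\nabla\varphi_i\|^2$. Each bracket has expectation at most $v_t+8\eta^2L^2v_s$. By Jensen's inequality,
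$$\sum_t\mathbb E\|\nabla\varphi(x_{t-1})\|^2\le(2+8\eta^2L^2)V.\tag{5}$$

*Descent.* Write $x=x_{t-1}$ and $i=\pi_t$. Optimality of the proximal step gives
$$r(x_t)-r(u)+\langle\nabla\varphi_i(x),x_t-u\rangle\le\frac{\|x-u\|^2-\|x_t-u\|^2-\|x_t-x\|^2}{2\eta}.$$
Substitute $\langle\nabla\varphi_i(x),x-u\rangle=\varphi_i(x)-\varphi_i(u)+D_{f_i}(u,x)$. Add the smoothness bound for $\varphi(x_t)$ around $x$ and apply Young's inequality:
$$\begin{aligned}P(x_t)-(\varphi_i+r)(u)+D_{f_i}(u,x)\le{}&\frac{\|x-u\|^2-\|x_t-u\|^2}{2\eta}\\&+\varphi(x)-\varphi_i(x)+\frac{\eta\|\nabla\varphi(x)-\nabla\varphi_i(x)\|^2}{2(1-\eta L)}.\end{aligned}$$
Sum over $t$ and take expectations. By (4) and (5), the second line contributes at most
$$\eta V\Big(1+2\eta L+\frac{3+8\eta^2L^2}{1-\eta L}\Big)\le5\eta V .$$
Let $\mathcal D=\sum_t\mathbb ED_{f_{\pi_t}}(u,x_{t-1})$. Split $\nabla\varphi_i(x)=[\nabla f_i(x)-\nabla f_i(u)]+[\nabla f_i(u)-\nabla f_i(w)]$ and use (1) to get
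$$V\le4L\mathcal D+2nL\,H(u,w).$$
Since $20\eta L\le1$, the term $\mathcal D$ on the left absorbs the first part of $5\eta V$. Finally, $\sum_t(\varphi_{\pi_t}+r)(u)=nP(u)$. Divide by $n$ and use convexity of $P$. ∎

### 3.2 Outer acceleration

The outer state is a pair $(w,z)$. A step with parameters $\tau\in(0,1]$ and $\theta\in(0,\frac12]$ runs one epoch with $\eta=\theta/(20L)$ and sets
$$y=(1-\tau)w+\tau z,\qquad w^+=\bar x,\qquad z^+=z+(x_n-y)/\tau .$$

Following [2], add Lemma 1 at $u=w$ and at $u=x_*$, with weights $1-\tau$ and $\tau$. The difference $\|y-u\|^2-\|x_n-u\|^2$ is affine in $u$. At $u=(1-\tau)w+\tau x_*$ it equals $\tau^2(\|z-x_*\|^2-\|z^+-x_*\|^2)$. With $\beta=10L/n$, and using $H(x_*,w)\le2\Delta(w)$, we obtain
$$\mathbb E\Big[\frac\theta{\tau^2}\Delta(w^+)+\beta\|z^+-x_*\|^2\Big]\le\frac\theta{\tau^2}(1-\tau+\tau\theta)\Delta(w)+\beta\|z-x_*\|^2.\tag{6}$$

We maintain the invariant
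$$\mathbb E\big[A\,\Delta(w)+\beta\|z-x_*\|^2\big]\le\beta R^2$$
for increasing values of $A$.

1. Let $w=z$ be the proximal gradient step from $x^\circ$. By (3), the invariant holds for every $A\le20/n$.
2. Let $J=\lceil\log_2\log_2n\rceil$ and $\theta_j=2^{-2^{J-j}}$, so that $\theta_0\le1/n$ and $\theta_j^2=\theta_{j-1}$. For $j=1,\dots,J$, take $\tau=1$ and $\theta=\theta_j$. By (6), the invariant holds with $A=\theta_j$ after step $j$, and finally with $A=\frac12$. (Schedules of this kind appear in [3, 4].)
3. For $k=1,\dots,K$, take $\theta=\frac12$ and $\tau=4/(k+4)$. The coefficient of $\Delta(w)$ in (6) is $(k+4)(k+2)/32\le(k+3)^2/32$. So the invariant holds with $A=(k+4)^2/32$.

Outputting $w$ proves the first claim.

In the strongly convex case, run only phase 3, starting from $w=z=x$. Since $\|x-x_*\|^2\le2\Delta(x)/\mu$, inequality (6) gives
$$\mathbb E\Delta(w)\le\frac{16+640\kappa/n}{(K+4)^2}\,\Delta(x).$$
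Restarting every $K=\lceil\sqrt{32+1280\kappa/n}\,\rceil$ steps halves the expected gap. ∎

## 4. Proof of Theorem 2

We take $x^\circ=0$ and give one random instance for each term of the bound. A lower bound on the average over instances holds for some fixed instance. Rescaling then gives arbitrary $L$ and $R$.

### 4.1 Tools

We use a coordinate version of the usual hiding argument (compare [5]). For each label $\ell$ in a finite set $\Lambda$, the variable $x$ has a block $x_\ell\in\mathbb R^D$. Choose independent uniform positions $\sigma_\ell\in\{1,\dots,D\}$, and let $x[\ell]$ be entry $\sigma_\ell$ of $x_\ell$. Call $x$ *quiet at $\ell$* if $|x[\ell]|\le\delta\|x_\ell\|$.

**Lemma 2.** Let $\emptyset=\Lambda_0\subseteq\dots\subseteq\Lambda_Q$ be sets of "revealed" labels, where $\Lambda_t$ is determined by the component indices of the first $t$ queries. Suppose that whenever query $t$ is quiet outside $\Lambda_{t-1}$, its answer is given by a formula involving only the queries so far and $(\sigma_\ell)_{\ell\in\Lambda_t}$. If $D\ge2(Q+1)|\Lambda|/\delta^2$, then with probability at least $\frac12$ the output of a $Q$-query algorithm is quiet outside $\Lambda_Q$.

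*Proof.* Run the algorithm against the oracle that always answers by the formula. Given the algorithm's coins and the revealed positions, the other positions remain independent and uniform. A block has at most $\delta^{-2}$ entries exceeding $\delta$ times its norm in absolute value. By a union bound, with probability at least $\frac12$ every query and the output are quiet at all labels not yet revealed. On this event, the run coincides with the true run. ∎

Let $h$ be the convex function with $h(0)=0$ and $h'(t)=\min\{1,t_+\}$. Define a smoothed maximum
$$\chi(p,q)=q+h(p-q).$$
It is convex and nondecreasing in both arguments. It has three further properties:

- **(a)** $\chi(p,q)=q$ if $p\le q$.
- **(b)** $\chi(p,q)\ge p-\frac12$, with equality if $p-q\ge1$.
- **(c)** If $q\ge0$, then $\max\{q,h(p)\}\le\chi(p,q)=\chi(p_+,q)\le q+h(p)$.

Suppose the $p_j$ are affine and $q$ is convex, Lipschitz and smooth. Then $\sum_{j=1}^J\chi(p_j,q)$ is convex. Its gradient is $\sum_j[\nabla q+h'(p_j-q)(\nabla p_j-\nabla q)]$, which has Lipschitz constant at most
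$$J\operatorname{Lip}(\nabla q)+\operatorname{Lip}\big((p_j-q)_{j\le J}\big)^2.\tag{7}$$
We will take $q$ proportional to $N(x)=\sqrt{1+\|x\|^2}$, which is convex, $1$-Lipschitz and $1$-smooth.

### 4.2 The term $n\log\log n$

The construction mirrors the squaring recursion in phase 2 above. Let $K$ be the largest integer with $(250K)^{2^K}\le n$. Then $K=(1-o(1))\log_2\log_2n$. Define
$$a_K=\frac{50K}{\sqrt n},\qquad a_{k-1}=5\sqrt n\,a_k^2\quad(2\le k\le K).$$
Since $5\sqrt n\,a_k=(250K)^{2^{K-k}}$, we have $1/\sqrt n\le a_k\le\frac15$. Put $\lambda_K=a_K/\sqrt n$, and for $k<K$ put
$$\lambda_k=a_k/\sqrt n-4a_{k+1}^2=a_{k+1}^2.$$

The labels are the pairs $(k,i)$ with $k\le K$ and $i\le n$. Let $x^k$ collect the blocks of level $k$, and define a unit vector $u_k$ by
$$\langle u_k,x^k\rangle=s_k:=\frac1{\sqrt n}\sum_ix[k,i].$$
With $p_{k,i}=4s_{k-1}-x[k,i]/a_k$ and $q_k=N(x^{k-1},x^k)$, set
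$$f_i(x)=-a_1x[1,i]+\sum_{k=2}^Ka_k^2\,\chi(p_{k,i},q_k)+\sum_{k=1}^K\frac{\lambda_k}2\|x^k\|^2 .$$

*Smoothness.* By (7), each term of the middle sum has smoothness constant at most $a_k^2+(5a_k+1)^2\le4.04$. The terms with even $k$ act on disjoint coordinates, as do those with odd $k$. Also $\lambda_k\le\frac15$. So $f_i$ is convex and $9$-smooth.

*Minimizer.* Averaging (b) over $i$ gives, for a constant $C$,
$$F(x)\ge C+\sum_k\frac{\lambda_k}2\|x^k-u_k\|^2 .$$
At $x=(u_1,\dots,u_K)$ we have $p_{k,i}\ge3$ and $q_k=\sqrt3$, so equality holds. This point is therefore the minimizer. We may take $R^2=K$, and
$$\Delta(x)\ge\frac{25K}n\|x^K-u_K\|^2.\tag{8}$$

*Information.* Let $\delta=1/(20\sqrt n)$. Divide the queries into $K-1$ phases of $\lfloor n/64\rfloor$ queries each. A query to $f_i$ in phase $j$ reveals $(j,i)$ and all labels of levels below $j$.

Suppose such a query is quiet at all unrevealed labels, and let $k>j$. At most $n/64$ labels of level $k-1$ are revealed, and none of level $k$. By Cauchy–Schwarz,
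$$p_{k,i}\le4\big(\tfrac18+\delta\sqrt n\big)\|x^{k-1}\|+\delta\sqrt n\,\|x^k\|\le\tfrac34q_k<q_k .$$
By (a), term $k$ equals $a_k^2q_k$ near the query, and this involves no hidden position. The terms with $k\le j$ involve only revealed positions. So Lemma 2 applies.

Level $K$ is never revealed. Hence, with probability at least $\frac12$, the output satisfies $s_K\le\frac12\|x^K\|$. In that case
$$\|x^K-u_K\|^2\ge\|x^K\|^2-\|x^K\|+1\ge\tfrac34 .$$
By (8), after $(K-1)\lfloor n/64\rfloor=\Omega(n\log\log n)$ queries,
$$\mathbb E\Delta\ge\frac{75K}{8n}>\frac{9K}n=\frac{LR^2}n\ge\varepsilon .$$

### 4.3 The term $\sqrt{nLR^2/\varepsilon}$

This term is due to [5], where it is stated on a ball. We include a proof for unrestricted queries.

Fix an integer $T\ge1$. The labels are $(i,j)$ with $i\le n$ and $0<j<4T$. Let $x^{(i)}$ collect the blocks $(i,\cdot)$. For component $i$, put $\xi_0=1$, $\xi_{4T}=0$, and $\xi_j=x[i,j]$ otherwise. Define
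$$f_i(x)=\sum_{j=1}^{4T}\chi(\xi_{j-1}-\xi_j,\,q),\qquad q=3\delta N(x^{(i)}).$$
For small $\delta$, (7) shows that $f_i$ is $5$-smooth.

Clip the hidden entries to $[0,1]$ and set all other entries to zero. This increases neither $q$ nor any $(\xi_{j-1}-\xi_j)_+$. So $F$ has a minimizer with squared norm at most $R^2=4nT$. Taking $\xi_j=1-j/(4T)$ in (c) shows that, for small $\delta$,
$$\min f_i\le\frac1{8T}+24\delta T^{3/2}\le\frac1{4T}.$$

Let the $r$-th query to $f_i$ reveal $(i,r)$, if that label exists. If the query is quiet at the unrevealed labels, then by (a) all terms with $j>r$ equal $q$ near it. So Lemma 2 applies.

After at most $nT/2$ queries, the label $(i,T)$ is unrevealed for at least half of the components. If the output is quiet at $(i,T)$, then $|\xi_T|\le q$. Property (c) and Jensen's inequality give
$$f_i(x)\ge T\,h\Big(\frac{1-\xi_T}T\Big)+q\ge T\,h(1/T)=\frac1{2T}.$$
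The components act on disjoint coordinates, so
$$\mathbb E\Delta\ge\frac1{16T}=\frac{LR^2}{320\,nT^2}.$$
Let $X=\sqrt{LR^2/(320n\varepsilon)}$. If $X\ge2$, choose an integer $T\in[X/2,X)$ to obtain the bound. If $X<2$, then $\sqrt{nLR^2/\varepsilon}=O(n)$ and Section 4.2 suffices. Taking the larger of the two bounds proves the theorem. ∎

## 5. Proof of Theorem 3

Let $m=\lfloor n/(2b)\rfloor$, so that $n/4\le mb\le n/2$. Set
$$\eta=\frac{\min\{1,b/m\}}{48L},\qquad\lambda_*=\frac{384L}{\min\{m^2,mb\}}.$$
Then $\lambda_*\ge16L/n$ and $\sqrt{\lambda_*/L}=O((\sqrt n+b)/n)$.

### 5.1 An accelerated pass

Fix a center $c$ and a parameter $\lambda\ge\lambda_*$. Let $p$ minimize $P+\frac\lambda2\|\cdot-c\|^2$. The state consists of a point $x$ and a gradient table $(\alpha_i)$, as in SAGA [19]. Its error is
$$\Psi=\lambda\|x-p\|^2+S,\qquad S=\frac1{Ln}\sum_i\|\alpha_i-\nabla f_i(p)\|^2 .$$

Let $\gamma_t=\eta t$, $\Gamma_t=\eta t(t+1)/2$ and $x_0=z_0=x$. On the first $m$ batches $B_1,\dots,B_m$, run the accelerated iteration
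$$\begin{aligned}
y_t&=(\Gamma_{t-1}x_{t-1}+\gamma_tz_{t-1})/\Gamma_t,\\
g_t&=\tfrac1n\textstyle\sum_i\alpha_i+\tfrac1b\sum_{i\in B_t}(\nabla f_i(y_t)-\alpha_i),\\
z_t&=\arg\min_z\big\{\langle g_t,z\rangle+\psi(z)+\tfrac\lambda2\|z-c\|^2+\tfrac1{2\gamma_t}\|z-z_{t-1}\|^2\big\},\\
x_t&=(\Gamma_{t-1}x_{t-1}+\gamma_tz_t)/\Gamma_t .
\end{aligned}$$
In the rest of the pass, set $\alpha_i\leftarrow\nabla f_i(x_m)$ for the remaining components only. The new point is $x_m$.

**Lemma 3.** The new state has error $\Psi^+$ with $\mathbb E\Psi^+\le\frac34\Psi$.

*Proof.* Put $\varphi_i=D_{f_i}(\cdot,p)$ and $e_i=\alpha_i-\nabla f_i(p)$. Let $r$ be the function $\psi+\frac\lambda2\|\cdot-c\|^2+\langle\nabla F(p),\cdot\rangle$, shifted so that $r(p)=0$. It is $\lambda$-strongly convex and minimized at $p$.

A set in a subscript denotes the average over that set. Let $U_t$ be the set of indices outside $B_1\cup\dots\cup B_t$, and let $\Phi_t=\varphi_{U_t}$. Then
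$$g_t-\nabla F(p)=\nabla\Phi_t(y_t)+\zeta_t+M_t,$$
where
$$\zeta_t=\nabla\varphi_{B_t}(y_t)-\nabla\varphi_{U_t}(y_t)-(e_{B_t}-e_{U_{t-1}}),\qquad M_t=e_{U_0}-e_{U_{t-1}} .$$

Condition on the earlier batches. Each of $B_t$ and $U_t$ is a uniform subset of $U_{t-1}$ of size at least $b$. So $\zeta_t$ has conditional mean zero, and the function $\Phi_t$ has conditional mean $\Phi_{t-1}$.

The mean of $s$ samples drawn without replacement has variance at most $1/s$ times the population second moment. The vector $\zeta_t$ is a signed sum of three centered means of this kind. Using (1) and $\nabla\varphi_i(p)=0$, we get
$$\mathbb E\|\zeta_t\|^2\le\frac{12L}b\,\mathbb ED_{\Phi_{t-1}}(p,y_t)+\frac{3LS}b,\qquad\mathbb E\|M_t\|^2\le\frac{2LS}n.\tag{9}$$

We have $L\gamma_t^2/\Gamma_t\le\frac12$ and $\Phi_t(p)=0$. Smoothness and convexity of $\Phi_t$ therefore give
$$\Gamma_t\Phi_t(x_t)\le\Gamma_{t-1}\Phi_t(x_{t-1})+\gamma_t\langle\nabla\Phi_t(y_t),z_t-p\rangle-\gamma_tD_{\Phi_t}(p,y_t)+\tfrac14\|z_t-z_{t-1}\|^2 .$$
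Optimality of $z_t$ gives
$$\gamma_t\Big[\langle g_t-\nabla F(p),z_t-p\rangle+r(z_t)+\tfrac\lambda2\|z_t-p\|^2\Big]\le\tfrac12\big(\|z_{t-1}-p\|^2-\|z_t-p\|^2-\|z_t-z_{t-1}\|^2\big).$$
Add these inequalities, then use convexity of $r$ and Young's inequality. Terms multiplied by $\Gamma_0=0$ are omitted. We obtain
$$\begin{aligned}\Gamma_t(\Phi_t+r)(x_t)+\tfrac12\|z_t-p\|^2\le{}&\Gamma_{t-1}(\Phi_t+r)(x_{t-1})+\tfrac12\|z_{t-1}-p\|^2\\&-\gamma_tD_{\Phi_t}(p,y_t)-\gamma_t\langle\zeta_t,z_{t-1}-p\rangle+\gamma_t^2\|\zeta_t\|^2+\frac{\gamma_t}{2\lambda}\|M_t\|^2 .\end{aligned}$$

Take expectations. The points $x_{t-1},y_t,z_{t-1}$ depend only on earlier batches. So $\Phi_t$ becomes $\Phi_{t-1}$ on the right, and the inner product vanishes. By (9), $\gamma_t\le b/(48L)$ and $\lambda\ge16L/n$, the second line has expectation at most $\gamma_tS/8$. Sum over $t$ and use $\Gamma_m\ge4/\lambda_*$:
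$$\mathbb E(\Phi_m+r)(x_m)\le\frac{\|x-p\|^2}{2\Gamma_m}+\frac S8\le\frac\Psi8 .$$

Now $\lambda\|x_m-p\|^2\le2r(x_m)$. By (1), the refreshed table entries contribute at most $2\Phi_m(x_m)$ to $\Psi^+$. Each entry is left unrefreshed with probability at most $\frac12$. Therefore $\mathbb E\Psi^+\le\Psi/4+S/2\le\frac34\Psi$. ∎

### 5.2 An unbiased proximal point

We use randomized telescoping [20], which was applied to accelerated proximal methods in [4]. Start from $x=c$ and a given table, with error $\Psi$. Let $x^j$ be the point after $j$ passes.

Draw $J\ge1$ independently, with $\Pr(J=j)=\omega_j=\frac18(\frac78)^{j-1}$. Run $40+J$ passes, which is $48$ in expectation. Return the final table and
$$\hat p=x^{40}+(x^{40+J}-x^{39+J})/\omega_J .$$
By Lemma 3, $\mathbb E\hat p=\lim_j\mathbb Ex^j=p$, and
$$\lambda\mathbb E\|\hat p-p\|^2\le(\tfrac34)^{40}\,\Psi\Big(2+64\sum_{j\ge1}(\tfrac67)^{j-1}\Big)=450(\tfrac34)^{40}\Psi .$$
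The final table error $S^+$ has expectation at most $(\frac34)^{40}\Psi$. Thus
$$\mathbb E\big[\lambda\|\hat p-p\|^2+S^+\big]\le\Psi/12.\tag{10}$$

### 5.3 Outer acceleration

We now reuse the letters $z$ and $g$ for the outer loop. Given $A_0>0$, define
$$\lambda_k=\max\{1/A_{k-1},\lambda_*\},\qquad a_k=\sqrt{A_{k-1}/\lambda_k},\qquad A_k=A_{k-1}+a_k\le2A_{k-1}.$$
Step $k$ calls the procedure of Section 5.2 with the current table, parameter $\lambda_k$ and center
$$c_k=(A_{k-1}\hat p_{k-1}+a_kz_{k-1})/A_k .$$
It obtains an estimate $\hat p_k$ of the exact proximal point $p_k$, and sets $z_k=z_{k-1}-a_k\lambda_k(c_k-\hat p_k)$.

Let $S_k$ be the expected table error after step $k$, relative to $p_k$. Put
$$G_k=\lambda_k\mathbb E\|c_k-p_k\|^2,\qquad W_k=\lambda_k\mathbb E\|\hat p_k-p_k\|^2,\qquad H_k=\mathbb EH(p_k,p_{k-1}),$$
$$Z_k=\tfrac12\mathbb E\|z_k-x_*\|^2,\qquad E_k=\mathbb E\Delta(p_k)+W_k+S_k .$$

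**Lemma 4.** $A_kE_k+Z_k\le A_{k-1}E_{k-1}+Z_{k-1}$.

*Proof.* By (10),
$$W_k+S_k\le(G_k+2S_{k-1}+2H_k)/12.\tag{11}$$
Let $g=\lambda_k(c_k-p_k)\in\partial P(p_k)$. Apply (2) at $u=p_{k-1}$ and at $u=x_*$, with weights $A_{k-1}$ and $a_k$. By the definition of $c_k$,
$$\begin{aligned}A_k\Delta(p_k)-A_{k-1}\Delta(p_{k-1})\le{}&a_k\langle g,z_{k-1}-x_*\rangle+A_{k-1}\langle g,\hat p_{k-1}-p_{k-1}\rangle\\&-A_k\|g\|^2/\lambda_k-\tfrac12A_{k-1}H(p_k,p_{k-1}).\end{aligned}$$
Since $\hat p_k$ is conditionally unbiased, the first term on the right has expectation $Z_{k-1}-Z_k+\frac12A_{k-1}(G_k+W_k)$. Since $\lambda_k$ is nonincreasing, the second has expectation at most $A_{k-1}(G_k/4+W_{k-1})$.

Using $A_k/2\le A_{k-1}\le A_k$, the increase in $A_kE_k+Z_k$ is at most
$$A_k\Big[\tfrac32(W_k+S_k)-\tfrac14G_k-\tfrac12S_{k-1}-\tfrac14H_k\Big].$$
This is nonpositive by (11). ∎

Once $A_{k-1}\ge1/\lambda_*$, we have $\lambda_k=\lambda_*$ and $\sqrt{A_k}-\sqrt{A_{k-1}}\ge1/(3\sqrt{\lambda_*})$. Before that, $A_k$ doubles at each step.

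*Convex case.* Let $p_0=\hat p_0=z_0$ be the proximal gradient step from $x^\circ$. Set $\alpha_i=\nabla f_i(p_0)$ and $A_0=1/L$. Then $W_0=S_0=0$, and (3) gives $A_0E_0+Z_0\le R^2/2$. Hence $E_k\le\varepsilon$ after $O(\log n+\sqrt{\lambda_*R^2/\varepsilon})$ steps.

*Strongly convex case.* Start with $p_0=\hat p_0=z_0=x^\circ$, the exact table, and $A_0=1/\lambda_*$. Every $K$ steps, reset $A$ to $1/\lambda_*$ and $z$ to $\hat p$, keeping $\hat p$ and the table. At the start of each cycle,
$$Z\le W/\lambda_*+2\,\mathbb E\Delta(p)/\mu\le(1/\lambda_*+2/\mu)E .$$
By Lemma 4, a cycle multiplies $E$ by at most $18(1+\lambda_*/\mu)/K^2$. So $K=O(1+\sqrt{\lambda_*/\mu})$ steps halve it.

*Output.* After the last step $k$, run $\lceil4\ln n\rceil$ further passes of Section 5.1. Start them from $\hat p_k$ and the current table, with the same $c_k$ and $\lambda_k$. Since $\lambda_k\ge L/n$, Lemma 3 gives a point $x$ with $L\,\mathbb E\|x-p_k\|^2\le W_k+S_k$. Output the proximal gradient step $x^+$. By (3) with $u=p_k$, we have $\mathbb E\Delta(x^+)\le E_k$. The bound on $\lambda_*$ gives the stated numbers of passes. ∎

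## 6. Proof of Theorem 4

We split Nesterov's quadratic chain [11] into odd and even links, as in [21]. Let $\psi(x)=\frac\mu2\|x\|^2-x_1$ and
$$f_i(x)=\begin{cases}\frac L4\sum_{j\text{ odd}}(x_j-x_{j+1})^2,&i\le k,\\[2pt]\frac L4\sum_{j\text{ even}}(x_j-x_{j+1})^2,&k<i\le2k,\\[2pt]0,&i>2k.\end{cases}$$
Each $f_i$ is convex and $L$-smooth. With $\nu=kL/(2n)$, we have $P(x)=\mathcal Q(x)-x_1$, where
$$\mathcal Q(x)=\sum_{j\ge1}\Big[\frac\nu2(x_j-x_{j+1})^2+\frac\mu2x_j^2\Big].$$

The minimizer is a positive multiple of $(q^j)_{j\ge1}$, where $q\in(0,1)$ solves $\nu(1-q)^2=\mu q$. Also $\Delta(x)=\mathcal Q(x-x_*)$. If $x$ is supported on the first $s$ coordinates, keeping only the terms with $j>s$ gives $\Delta(x)\ge q^{2s}\Delta(0)$.

With probability $\binom{2k}k^{-1}\ge4^{-k}$, the permutation places all of $1,\dots,k$ before all of $k+1,\dots,2k$. Consecutive queries within one group extend the reachable initial segment of coordinates by at most one. The proximal map of $\psi$ creates only coordinate $1$. On this event, the output after $K$ passes is supported on the first $2K+1$ coordinates. Hence
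$$\varepsilon\ge4^{-k}q^{4K+2}.$$
Finally, $\ln(1/q)\le(1-q)/\sqrt q=\sqrt{\mu/\nu}$ and $k\ln4\le\frac12\ln\frac1\varepsilon$. Taking logarithms proves the claim. ∎

## References

1. Z. Allen-Zhu. Katyusha: The first direct acceleration of stochastic gradient methods. arXiv:1603.05953.
2. T. Murata, T. Suzuki. Doubly accelerated stochastic variance reduced dual averaging method for regularized empirical risk minimization. arXiv:1703.00439.
3. C. Song, Y. Jiang, Y. Ma. Variance reduction via accelerated dual averaging for finite-sum optimization. arXiv:2006.10281.
4. Y. Carmon, A. Jambulapati, Y. Jin, A. Sidford. RECAPP: Crafting a more efficient catalyst for convex optimization. ICML 2022.
5. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. arXiv:1605.08003.
6. B. Ying, K. Yuan, A. H. Sayed. Variance-reduced stochastic learning under random reshuffling. arXiv:1708.01383.
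7. G. Malinovsky, A. Sailanbayev, P. Richtárik. Random reshuffling with variance reduction: New analysis and better rates. arXiv:2104.09342.
8. X. Huang, K. Yuan, X. Mao, W. Yin. Improved analysis and rates for variance reduction under without-replacement sampling orders. arXiv:2104.12112.
9. D. Medyakov, G. Molodtsov, S. Chezhegov, A. Rebrikov, A. Beznosikov. Variance reduction methods do not need to compute full gradients: Improved efficiency through shuffling. arXiv:2502.14648.
10. D. T. Nguyen, T. H. Tran, L. M. Nguyen. Adjusted shuffling SARAH: Advancing complexity analysis via dynamic gradient weighting. arXiv:2506.12444.
11. Y. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
12. O. Shamir. Without-replacement sampling for stochastic gradient methods. arXiv:1603.00570.
13. Z. Liu. Random reshuffling dominates stochastic gradient descent. arXiv:2606.32005.
14. Z. Chen, Z. Zhang. Large-step last-iterate convergence of random-reshuffling stochastic gradient descent. arXiv:2610.19444.
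15. A. Attia, T. Koren. Algorithmic instabilities of accelerated gradient descent. NeurIPS 2021.
16. L. Xiao, T. Zhang. A proximal stochastic gradient method with progressive variance reduction. SIAM J. Optim., 2014.
17. D. Nagaraj, P. Jain, P. Netrapalli. SGD without replacement: Sharper rates for general smooth convex functions. ICML 2019.
18. U. Sherman, T. Koren, Y. Mansour. Optimal rates for random order online optimization. arXiv:2106.15207.
19. A. Defazio, F. Bach, S. Lacoste-Julien. SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives. NeurIPS 2014.
20. C.-H. Rhee, P. Glynn. Unbiased estimation with square root convergence for SDE models. Oper. Res., 2015.
21. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NeurIPS 2015.
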